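\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}[1]{\left\langle #1\right\rangle}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\var}{{\rm var}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\ps}{p_{\rm s}}
\allowdisplaybreaks

\begin{document}
\title{Sharp thermodynamic correlation inequalities\\ for short and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermodynamic correlation inequalities limit how fast an observable can self-average at given diffusivity and dissipation. They were extended to finite times and transients in [C.~Dieball and A.~Godec, arXiv:2503.10599], in a form that degenerates at short times and for which no finite-time saturation was found. We prove a stronger inequality for arbitrary initial conditions that can be saturated at every time, also in driven systems, and reduce it to a closed form in steady states. We then show that short times obey a different, more restrictive law. The autocorrelation of an observable with range $\Delta$ and diffusivity $D^z$ satisfies $C(0)-C(t)\le tD^z\xi\coth\xi$, where $\xi^2=\Delta^2\dot S/4D^z$ and $\dot S$ is the entropy production rate. This function is optimal for all $\xi$. For a family of systems with time-reversal symmetric signals it recovers all of the dissipation, whereas the earlier correlation-time bounds recover at most a fraction $\min(1/3,1/\xi)$. The proof rests on a new inequality for currents weighted by the stochastic entropy production. The steady-state bounds also hold for Markov jump processes.
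\end{abstract}

\section{Introduction}
In equilibrium, an observable of an overdamped system cannot decorrelate faster than its short-time diffusivity allows. Driving can break this limit, and Dechant, Garnier-Brun and Sasa showed that the excess bounds the entropy production from below \cite{DGS}. The argument works even if the recorded signal is statistically invariant under time reversal. In that case bounds based on mean currents \cite{Barato,Transport} or on the asymmetry of cross-correlations \cite{Ohga,Raux} give nothing.

The result of Ref.~\cite{DGS} concerns infinite observation times. A counterpart for power spectra was given in Ref.~\cite{DechantPSD}, and Maekawa and Ito recently derived the long-time bound for jump processes \cite{Maekawa}. Dieball and Godec treated finite times and transients \cite{DG}. They found saturation only for $t\to\infty$, considered it unlikely at finite $t$, and did not expect short times to be useful. Other finite-time results involve the dynamical activity \cite{Hasegawa} or a spectral gap \cite{iTUR,Bebon}. Exact finite-time fluctuation-response identities are now also available \cite{Aslyamov,VanVu}, but are phrased in terms of responses to perturbations.

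Here we first remove the finite-time loss from the inequality of Ref.~\cite{DG}. Our main result goes further. In Refs.~\cite{DGS,DG,Maekawa} dissipation adds linearly to the diffusivity, and we show that this law is optimal for long times but not for short ones. The optimal short-time law has a three times smaller coefficient near equilibrium, and grows only as the square root of the dissipation far from it.

\section{Summary of the results in Refs.~\cite{DGS,DG}}
Consider the time-homogeneous overdamped dynamics
\begin{align}
\rmd x_\tau=a(x_\tau)\rmd\tau+\sigma\rmd W_\tau,\label{SDE}
\end{align}
with constant positive definite $D=\sigma\sigma^T/2$ and density $p(x,\tau)$. We take the state space to be a flat torus of any dimension and all given functions to be smooth. On $\mathbb R^d$ the same calculations apply whenever boundary terms vanish and the stochastic integrals are true martingales.

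The local mean velocity is $\nu=a-D\nabla\ln p$. We set $\Sigma=\nu\cdot D^{-1}\nu$, so that $\dot S(\tau)=\E{\Sigma(x_\tau,\tau)}$ is the entropy production rate. A steady state $\ps$ obeys detailed balance (DB) if $\nu=0$ and is a non-equilibrium steady state (NESS) otherwise. The backward generator can be written at every $\tau>0$ as
\begin{align}
Lu=p^{-1}\nabla\cdot(pD\nabla u)+\nu\cdot\nabla u.\label{generator}
\end{align}

For complex observables $y_\tau=y(x_\tau)$ and $z_\tau=z(x_\tau)$ we write $\overline z_t=t^{-1}\int_0^tz_\tau\rmd\tau$, $\cov(y,z)=\E{y^*z}-\E{y^*}\E z$ and $\abs w_D^2=w^\dag Dw$. The diffusivity $D^y_\tau=\langle\abs{\nabla y_\tau}_D^2\rangle$ is measurable from short-time increments. For any function of time $c_\tau$ define
\begin{align}
\Gamma_\tau&=\E{(y_\tau-c_\tau)^*(z_\tau-z_t)},\nonumber\\
K_\tau&=D^y_\tau+\E{\Sigma\abs{y_\tau-c_\tau}^2}-\int\rmd x\abs{y(x)-c_\tau}^2\partial_\tau p(x,\tau).\label{defs}
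\end{align}
For $c_\tau=\E{y_\tau}$ the last integral equals $\partial_\tau\var(y_\tau)$, and the main result of Ref.~\cite{DG} reads
\begin{align}
t^2\var(\overline z_t)\ge\frac{2\abs{\int_0^t\Gamma_\tau\rmd\tau}^2}{\int_0^tK_\tau\rmd\tau}.\label{DG}
\end{align}
(The diffusivity enters through its time average, which is what the proof in Ref.~\cite{DG} yields.) In a steady state the same holds with any constant $c$.

For real $z$ in a steady state we write $C(t)=\cov(z_t,z_0)$ and $v=C(0)$. If $z$ takes values in an interval of length $\Delta$, we may choose $y=z$ and let $c$ be the midpoint of the interval. Then $K_\tau\le D^z+\Delta^2\dot S/4$, and $t\to\infty$ gives the bound of Ref.~\cite{DGS},
\begin{align}
\dot S\ge\frac4{\Delta^2}\left[\frac{v^2}{\int_0^\infty C(t)\rmd t}-D^z\right].\label{DGS}
\end{align}

\section{Summary of new results}
For any initial condition, any $c_\tau$ and any $t>0$ we prove
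\begin{align}
t^2\var(\overline z_t)\ge\frac{t^2\abs{\cov(y_0,\overline z_t)}^2}{\var(y_0)}+2\int_0^t\frac{\abs{\Gamma_\tau}^2}{K_\tau}\rmd\tau,\label{R1}
\end{align}
where terms with vanishing denominator are omitted. This implies Eq.~\eqref{DG} and can be saturated at all $t$, both in DB and in NESS.

For real $z$ in a steady state we deduce the closed form
\begin{align}
\var(\overline z_t)\ge v\,f\!\left(\frac{Kt}v\right),\qquad f(x)=\frac{2(x-1+\rme^{-x})}{x^2},\label{R2}
\end{align}
with $K=D^z+\min_c\E{\Sigma(z-c)^2}\le D^z+\Delta^2\dot S/4$. In words, no observable self-averages faster than a signal with autocorrelation $v\rme^{-Kt/v}$.

Our main result is that in any steady state and for all $t>0$
\begin{align}
C(0)-C(t)\le tF\qquad\text{and}\qquad\var(\overline z_t)\ge v-\frac{tF}3,\label{R3}
\end{align}
where
\begin{align}
F=D^z\,\xi\coth\xi,\qquad\xi=\frac\Delta2\sqrt{\frac{\dot S}{D^z}}.\label{F}
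\end{align}
Equation~\eqref{R2} has the same initial form $v-tK/3$, but the bound on $K$ is $D^z(1+\xi^2)$, whereas $F\le D^z(1+\xi^2/3)$ and $F\simeq D^z\xi$ for large $\xi$. For all positive $D^z$, $\dot S$ and $\Delta$, we show that $F$ cannot be lowered in Eq.~\eqref{R3}, and that $D^z(1+\xi^2)$ cannot be lowered in Eq.~\eqref{R2} at long times.

Equation~\eqref{R3} follows from an inequality for arbitrary currents $J_t=\int_0^tw(x_\tau)\circ\rmd x_\tau$ with a real vector field $w$. If $S_t$ is the entropy produced along the trajectory, then in any steady state
\begin{align}
\E{J_t^2\,\frac{\tanh(S_t/2)}{S_t/2}}\le2t\E{w\cdot Dw}.\label{R4}
\end{align}
We also give a version of Eq.~\eqref{R3} for transients, and extend Eqs.~\eqref{R2}--\eqref{R4} to jump processes.

\section{Time-resolved inequality for finite times and transients}\label{sec:R1}
\subsection{Proof}
We combine the test field of Ref.~\cite{DG} with the martingale decomposition of the variance, which also underlies Refs.~\cite{Aslyamov,VanVu}. Let
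\begin{align}
u(x,\tau)=\E{\int_\tau^tz_{\tau'}\rmd\tau'\,\Big|\,x_\tau=x}=\int_0^{t-\tau}\rme^{t'L}z(x)\,\rmd t'.
\end{align}
Then $\partial_\tau u+Lu=-z$ and $Lu=\E{z_t|x_\tau=x}-z(x)$. It\^o's lemma gives $t\overline z_t=u(x_0,0)+\int_0^t\nabla u\cdot\sigma\rmd W_\tau$, and therefore
\begin{align}
t^2\var(\overline z_t)=\var[u(x_0,0)]+2\int_0^t\E{\abs{\nabla u}_D^2}\rmd\tau.\label{Doob}
\end{align}
Since $\cov[y_0,u(x_0,0)]=t\,\cov(y_0,\overline z_t)$, the Cauchy-Schwarz inequality bounds the first term by the first term of Eq.~\eqref{R1}.

For the second term, set $b=\nabla y-D^{-1}\nu\,(y-c_\tau)$. Equation~\eqref{generator} and an integration by parts give
\begin{align}
\Gamma_\tau&=-\E{(y-c_\tau)^*Lu}=\E{b^\dag D\nabla u},\nonumber\\
\E{\abs b_D^2}&=D^y_\tau+\E{\Sigma\abs{y-c_\tau}^2}-\E{\nu\cdot\nabla\abs{y-c_\tau}^2}=K_\tau,
\end{align}
where we used $\partial_\tau p=-\nabla\cdot(p\nu)$. Hence $\langle\abs{\nabla u}_D^2\rangle\ge\abs{\Gamma_\tau}^2/K_\tau$ at each $\tau>0$, which proves Eq.~\eqref{R1}.

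\subsection{Comparison with Eq.~\eqref{DG}}
Dropping the first term of Eq.~\eqref{R1} and applying the Cauchy-Schwarz inequality in $\tau$ returns Eq.~\eqref{DG}. The second step loses nothing only if $\Gamma_\tau/K_\tau$ is constant. As $\Gamma_t=0$, the improvement is strict whenever $K_t>0$ and $\Gamma$ does not vanish identically.

The integrand in Eq.~\eqref{R1} is non-negative, so a singular initial layer, as for a point initial condition, can simply be discarded. For constant $c$, $K_\tau$ tends to its steady-state value, and $\Gamma_\tau$ tends to the steady-state covariance of $y$ and $z$ once $\tau$ and $t-\tau$ are both large. The long-time bound of Ref.~\cite{DGS} thus follows from Eq.~\eqref{R1} for every initial condition.

\subsection{Saturation conditions}
Equality holds if $u(\cdot,0)$ is an affine function of $y$ and $\nabla u(\cdot,\tau)$ is a multiple of $b$ for each $\tau$. In equilibrium this is the case for $y=z$ with $Lz=-\lambda z$, because then $u\propto z$ and $b=\nabla z$. For the same observable, Eq.~\eqref{DG} captures only the fraction $1-(1-\rme^{-\lambda t})/\lambda t$ of the variance \cite{DG}.

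For a NESS, take the uniformly driven ring $\rmd x_\tau=\omega\rmd\tau+\sigma\rmd W_\tau$ with $y=z=\rme^{{\rm i}x}$ and $c=0$. Here $u\propto z$ and $b=({\rm i}-\omega/D)z$, so Eq.~\eqref{R1} is an equality for all $t$ and $\omega$.

\section{Closed form for steady states}\label{sec:R2}
\subsection{Proof}
In a steady state with real $y=z$ and constant $c$ we have $\Gamma_\tau=C(0)-C(t-\tau)$. We choose the optimal $c$ and rescale $z$ and time such that $v=K=1$. Equation~\eqref{R1} then states that for all $t$
\begin{align}
2\int_0^t(t-t')C(t')\rmd t'\ge\left[\int_0^tC(t')\rmd t'\right]^2+2\int_0^t[1-C(t')]^2\rmd t'.\label{Cineq}
\end{align}
The function $E(t)=\rme^{-t}$ satisfies Eq.~\eqref{Cineq} with equality. Write $C=E+U''$ with $U(0)=U'(0)=0$. Then $t^2\var(\overline z_t)=t^2f(t)+2U(t)$, and we have to show $U\ge0$.

Subtracting the equality for $E$ and dropping the non-negative terms quadratic in $U$, we find $U\ge(1-E)U'-2\int_0^t(1-E)U''\rmd t'$. Two integrations by parts turn this into
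\begin{align}
(1-E)U'+(1-2E)U\ge2\int_0^tEU\,\rmd t'.
\end{align}
Now put $U=E(1-E)Y$. We have $Y(0^+)=0$ because $U=O(t^2)$, and
\begin{align}
E(1-E)^2\,Y'\ge2\int_0^tE^2(1-E)\,Y\rmd t'.
\end{align}
Let $n(t)=\sup_{t'\le t}\max[-Y(t'),0]$. Since $2\int_0^tE^2(1-E)\rmd t'\le(1-E)^2$, it follows that $-Y'(t)\le\rme^tn(t)$, and so $n(t)\le\int_0^t\rme^{t'}n(t')\rmd t'$. Gr\"onwall's lemma gives $n=0$, which proves Eq.~\eqref{R2}.

\subsection{Saturation conditions}
Equilibrium eigenfunctions have $C(t)=v\rme^{-Kt/v}$ and saturate Eq.~\eqref{R2} at all times. The choice $z\propto\cos x$ on the undriven ring realizes any $v$ and $K$, so no better bound in terms of $v$, $K$ and $t$ exists. For $t\to\infty$ we recover Eq.~\eqref{DGS}.

\section{Optimal inequality for short times}\label{sec:R3}
\subsection{Setup}
Consider a steady state, so that $\nabla\cdot(\ps\nu)=0$. Converting a current to It\^o form gives $J_t=M_t+N_t$ with
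\begin{align}
M_t=\int_0^tw\cdot(\nu\,\rmd\tau+\sigma\rmd W_\tau),\qquad N_t=\int_0^t\ps^{-1}\nabla\cdot(\ps Dw)\,\rmd\tau.\label{MN}
\end{align}
The stochastic entropy production $S_t$ is the current with $w=D^{-1}\nu$. For it $N_t=0$, and $\rmd S_\tau=\Sigma\rmd\tau+D^{-1}\nu\cdot\sigma\rmd W_\tau$ \cite{Pigolotti}.

Let $\Theta$ reverse trajectories on $[0,t]$. Then $J_t$ and $S_t$ are odd under $\Theta$, while $N_t$ is even. The fluctuation theorem \cite{Seifert} states that for any path functional $A$
\begin{align}
\E{A\circ\Theta}=\E{A\,\rme^{-S_t}}.\label{FT}
\end{align}
We introduce
\begin{align}
h(S)=\frac{1-\rme^{-S}}S,\qquad\psi(S)=\frac{\tanh(S/2)}{S/2},
\end{align}
with $h(0)=\psi(0)=1$. They obey $h(-S)\rme^{-S}=h(S)=\psi(S)(1+\rme^{-S})/2$. Equation~\eqref{FT} therefore implies
\begin{align}
\E{A\,h(S_t)}=\begin{cases}0&\text{for odd }A,\\ \E{A\,\psi(S_t)}&\text{for even }A.\end{cases}\label{parity}
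\end{align}
It also gives $t\dot S=\E{S_t}=\E{S_t\tanh(S_t/2)}$, a symmetrization familiar from uncertainty relations \cite{HasegawaVu}.

\subsection{Proof of Eq.~\eqref{R4}}
In DB, Eq.~\eqref{R4} reduces to $\E{J_t^2}\le2t\E{w\cdot Dw}$, a consequence of the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}. This fails in NESS, where $\E{J_t^2}$ can grow as $t^2$. In the spirit of Burkholder's method \cite{Burkholder}, we restore it by means of a special function with controlled drift, namely
\begin{align}
\Phi(M,S)=M^2h(S).
\end{align}
The quadratic variations are $(\rmd M)^2=2w\cdot Dw\,\rmd\tau$, $\rmd M\rmd S=2w\cdot\nu\,\rmd\tau$ and $(\rmd S)^2=2\Sigma\,\rmd\tau$. By It\^o's lemma, the drift of $\Phi(M_\tau,S_\tau)$ is
\begin{align}
\mathcal G=2h\,w\cdot Dw+2M(h+2h')\,w\cdot\nu+M^2(h'+h'')\,\Sigma.\label{drift}
\end{align}
Define $q=(h+2h')/S$. Differentiating $Sh=1-\rme^{-S}$ once and twice yields
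\begin{align}
2h+S^2q=1+\rme^{-S},\qquad h'+h''=-q.
\end{align}
Moreover $q>0$, because $h+2h'=2\rme^{-S/2}\partial_S[\sinh(S/2)/(S/2)]$ has the sign of $S$ and $q(0)=1/6$. We can thus complete the square,
\begin{align}
\mathcal G=(1+\rme^{-S})\,w\cdot Dw-q(S)\abs{Sw-MD^{-1}\nu}_D^2.\label{square}
\end{align}

Equation~\eqref{FT} on the interval $[0,\tau]$ shows that $\E{\rme^{-S_\tau}(w\cdot Dw)(x_\tau)}=\E{w\cdot Dw}$. All exponential moments of $M_\tau$ and $S_\tau$ are finite, so the martingale part of $\Phi$ has zero mean. Finally, $M_t^2=J_t^2+N_t^2-2J_tN_t$, and the cross term is odd and drops out by Eq.~\eqref{parity}. Integrating Eq.~\eqref{square} we arrive at the identity
\begin{align}
\E{(J_t^2+N_t^2)\psi(S_t)}+\int_0^t\E{q(S_\tau)\abs{S_\tau w-M_\tau D^{-1}\nu}_D^2}\rmd\tau=2t\E{w\cdot Dw}.
\end{align}
This proves Eq.~\eqref{R4}. Equality holds at all times for $w\propto D^{-1}\nu$, however strong the driving.

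\subsection{Proof of Eq.~\eqref{R3}}
Consider for $\alpha,\beta\ge0$ the function
\begin{align}
\mathcal F(\alpha,\beta)=\sqrt{\alpha\beta}\coth\sqrt{\beta/\alpha}=\alpha+\sum_{n\ge1}\frac{2\alpha\beta}{\beta+\pi^2n^2\alpha},
\end{align}
extended to the axes by continuity. It is homogeneous of degree one. The series shows that it is jointly concave and non-decreasing in both arguments.

Take $w=\nabla z$, so that $J_t=z_t-z_0$ and $\abs{J_t}\le\Delta$, and put $\zeta=S_t/2$. Because $\mathcal F(\zeta^{-1}\tanh\zeta,\zeta\tanh\zeta)=1$, every trajectory satisfies
\begin{align}
J_t^2=\mathcal F\!\left(J_t^2\psi(S_t),\,J_t^2\,\zeta\tanh\zeta\right)\le\mathcal F\!\left(J_t^2\psi(S_t),\,\Delta^2\zeta\tanh\zeta\right).
\end{align}
Jensen's inequality, Eq.~\eqref{R4} and $\E{\zeta\tanh\zeta}=t\dot S/2$ give
\begin{align}
2[C(0)-C(t)]=\E{J_t^2}\le\mathcal F\!\left(2tD^z,\tfrac12\Delta^2t\dot S\right)=2tF.
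\end{align}
This is the first part of Eq.~\eqref{R3}. The second follows from $\var(\overline z_t)=2t^{-2}\int_0^t(t-t')C(t')\rmd t'$.

\subsection{Result for the entropy production}
For any $t$, let $R$ be either of the measurable ratios
\begin{align}
\frac{C(0)-C(t)}{tD^z},\qquad\frac{3[v-\var(\overline z_t)]}{tD^z}.
\end{align}
If $R>1$, let $\xi_R>0$ solve $\xi_R\coth\xi_R=R$. Then Eq.~\eqref{R3} implies
\begin{align}
\dot S\ge\frac{4D^z}{\Delta^2}\,\xi_R^2\ge\frac{4D^z}{\Delta^2}\,(R-1)\max(3,R+1),\label{EPR}
\end{align}
where we used $\xi\coth\xi\le1+\xi^2/3$ and $(\xi\coth\xi)^2\le1+\xi^2$. A linear law such as Eq.~\eqref{DGS} assigns only the cost $4D^z(R-1)/\Delta^2$ to a speed-up by a factor $R$.

\subsection{Saturation for short times}\label{sec:short}
On a ring $r\in[-1,1]$ with identified ends, consider
\begin{align}
L=\frac1{m(r)}\left(g\,\partial_r^2+j\,\partial_r\right),\label{ring}
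\end{align}
with constants $g,j>0$ and a smooth positive probability density $m$. In the coordinate $\rmd x=\sqrt{m/g}\,\rmd r$ this is of the form \eqref{SDE}. The steady-state density is $m$, the current is $j$, and
\begin{align}
\dot S=2j^2/g,\qquad D^z=g\int z'^2\rmd r.
\end{align}
Take $z=\Delta(1/2-\abs r)$. Then $D^z=2g\Delta^2$, $\xi=j/2g$ and $F=j\Delta^2\coth\xi$, and any positive $D^z$ and $\dot S$ can be realized. The corners of $z$ can be rounded with an arbitrarily small change in $H^1$ and compensated by retuning $g$ and $j$, which does not affect the limit below.

We choose $m(r)=m(-r)=m(r+1)$ and let $m\to(\delta_0+\delta_1)/2$ weakly, which describes two deep wells joined by two channels. The reflection $r\to-r$ reverses $j$ and preserves $z$. The observed process $z_\tau$ is therefore exactly time-reversal symmetric.

The Laplace transform of $C$ is $\hat C(\mu)=\int mz\phi\,\rmd r$, where
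\begin{align}
\mu m\phi-g\phi''-j\phi'=mz.\label{resolvent}
\end{align}
For $\mu>0$ the associated bilinear form is coercive on $H^1$, uniformly in $m$. Since $H^1$ embeds compactly into the continuous functions, the form and the source converge in norm as $m$ concentrates. Hence $\phi$ converges in $H^1$ to the solution of Eq.~\eqref{resolvent} with the two point masses.

That solution has $\phi(1)=-\phi(0)$ and $\phi'\propto\rme^{-jr/g}$ on each arc, so that
\begin{align}
g\phi'(0^-)-g\phi'(0^+)=2j\phi(0)\left[\frac1{\rme^{j/g}-1}+\frac1{1-\rme^{-j/g}}\right]=2j\phi(0)\coth\xi.
\end{align}
The condition at $r=0$ reads $(\mu/2+2j\coth\xi)\phi(0)=\Delta/4$. Thus $\hat C(\mu)\to(\Delta^2/4)/(\mu+\lambda)$ with $\lambda=4F/\Delta^2$. The functions $C$ are equicontinuous, because $\abs{C(t)-C(t')}^2\le2vF\abs{t-t'}$ by Eq.~\eqref{R3}. It follows that, locally uniformly in $t$,
\begin{align}
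C(t)\to\frac{\Delta^2}4\,\rme^{-\lambda t}.\label{limit}
\end{align}
Taking the supremum over all systems with given $D^z$, $\dot S$ and $\Delta$, we conclude that
\begin{align}
F\,\frac{1-\rme^{-\lambda t}}{\lambda t}\le\sup\frac{C(0)-C(t)}t\le F.
\end{align}
Both sides agree as $t\to0$. The same holds for $3[v-\var(\overline z_t)]/t$, since $f(x)=1-x/3+O(x^2)$. So $F$ is optimal in both parts of Eq.~\eqref{R3}.

The order of the limits matters. The relevant times are long compared with the passage through a channel, but short compared with $1/\lambda$. In this window the first bound in Eq.~\eqref{EPR} recovers the entire dissipation, for every $\xi$. By contrast, inserting Eq.~\eqref{limit} into Eq.~\eqref{DGS} gives only the fraction
\begin{align}
\frac{4(F-D^z)}{\Delta^2\dot S}=\frac{\xi\coth\xi-1}{\xi^2}\le\min\left(\frac13,\frac1\xi\right).
\end{align}
Equation~\eqref{DG} with $y=z$ gives less still, since it replaces $F$ by $F[1-(1-\rme^{-\lambda t})/\lambda t]$.

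\subsection{Saturation for long times}
One cannot replace $K$ by $F$ in Eq.~\eqref{R2}. To see this, take in Eq.~\eqref{ring} a smooth $z$ with $z(r+1)=-z(r)$ that has two simple zeros, is linear near them and is concave where positive. Let it equal $\pm\Delta/2$ outside a set of length $\epsilon$. We tune $g$ and $j$ to the prescribed $D^z$ and $\dot S$, and define the positive density $m$ by $\lambda m=j^2/g-gz''/z$, where $\lambda$ now ensures normalization.

Let $\eta$ be a periodic solution of $g\eta'=-jz$. Then $\E z=0$, $L(z+\eta)=-\lambda z$ and
\begin{align}
\lambda\E{z\eta}=-j\int(\eta\eta'+zz')\,\rmd r=0.
\end{align}
Hence $\int_0^\infty C\,\rmd t=\E{z(z+\eta)}/\lambda=v/\lambda$, and
\begin{align}
\frac{v^2}{\int_0^\infty C\,\rmd t}=\lambda v=D^z+\frac{\dot S}2\int z^2\rmd r\ \xrightarrow{\ \epsilon\to0\ }\ D^z(1+\xi^2).
\end{align}
The linear law is thus optimal for $t\to\infty$, and Eqs.~\eqref{R2} and \eqref{R3} are complementary.

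\subsection{Result for transients}
The proof of Eq.~\eqref{R4} used stationarity. For transients we obtain a weaker bound from a function of $M$ alone. Assume that $p(\cdot,0)$ is smooth and positive, and define $M$ and $N$ by Eq.~\eqref{MN} with $w=\nabla z$ and the time-dependent $p$ and $\nu$. For $\kappa>0$ the drift of $\ln\cosh\kappa M_\tau$ is
\begin{align}
\kappa\tanh(\kappa M)\,\nu\cdot\nabla z+\kappa^2[1-\tanh^2(\kappa M)]\abs{\nabla z}_D^2\le\kappa^2\abs{\nabla z}_D^2+\Sigma/4.
\end{align}
The reversed process $x_{t-\tau}$ is a diffusion with the same $D$ and local mean velocity $-\nu$ \cite{HP}, so its functional $\tilde M$ obeys the same estimate. From $z_t-z_0=M_t+N_t$ and $z_0-z_t=\tilde M_t+N_t$ we get $z_t-z_0=(M_t-\tilde M_t)/2$. Convexity then gives
\begin{align}
\E{\ln\cosh\kappa(z_t-z_0)}\le\int_0^t\left[\kappa^2D^z_\tau+\dot S(\tau)/4\right]\rmd\tau.
\end{align}
Set $\mathcal D=\int_0^tD^z_\tau\rmd\tau$, $\mathcal Q=(\Delta^2/4)\int_0^t\dot S\,\rmd\tau$ and $k=\kappa\Delta$. Since $x^{-2}\ln\cosh x$ decreases for $x>0$,
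\begin{align}
\E{(z_t-z_0)^2}\le\inf_{k>0}\frac{k^2\mathcal D+\mathcal Q}{\ln\cosh k}.\label{transient}
\end{align}
For $\mathcal Q\gg\mathcal D$ the choice $k^2=\mathcal Q/\mathcal D$ gives $2\sqrt{\mathcal{DQ}}$ to leading order, which is optimal by Sec.~\ref{sec:short}. The square-root law therefore persists in transients. Applied to subintervals, Eq.~\eqref{transient} bounds time averages through
\begin{align}
\var(\overline z_t)=\frac1t\int_0^t\var(z_\tau)\rmd\tau-\frac1{2t^2}\int_0^t\!\!\int_0^t\var(z_\tau-z_{\tau'})\,\rmd\tau\rmd\tau'.
\end{align}

\section{Generalization to Markov jump processes}
Consider an irreducible finite network with steady state $\pi$ and steady-state fluxes $k_{il}$ from $i$ to $l$, where $k_{il}>0$ if and only if $k_{li}>0$. On each edge define
\begin{align}
A_{il}=\ln\frac{k_{il}}{k_{li}},\qquad\Lambda_{il}=\frac{k_{il}-k_{li}}{A_{il}}\le\bar k_{il}=\frac{k_{il}+k_{li}}2.
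\end{align}
The logarithmic mean $\Lambda_{il}$ is the usual mobility of discrete gradient structures \cite{Maas}. In a jump $i\to l$, the entropy $S_t$ changes by $A_{il}$ and a current $J_t$ by $w_{il}=-w_{li}$. Equation~\eqref{FT} remains valid, and $D^z=\sum_{i<l}\bar k_{il}(z_l-z_i)^2$.

Let $N_t$ grow at the rate $\sum_l\Lambda_{il}w_{il}/\pi_i$ while the system is in state $i$, and set $M_t=J_t-N_t$. For each edge put $\varphi_{il}(r)=\Phi(M+rw_{il},S+rA_{il})$. Stationarity gives $\sum_l\Lambda_{il}A_{il}=0$, so the drift $\mathcal G_i$ of $\Phi$ in state $i$ satisfies
\begin{align}
\pi_i\mathcal G_i&=\sum_l\left\{k_{il}[\varphi_{il}(1)-\varphi_{il}(0)]-\Lambda_{il}\varphi_{il}'(0)\right\}\nonumber\\
&=\sum_l\Lambda_{il}\int_0^1\gamma_{il}(r)\left[\varphi_{il}''+A_{il}\varphi_{il}'\right]\rmd r.
\end{align}
Here $\gamma(r)=(\rme^A-\rme^{Ar})/(\rme^A-1)\ge0$, with $\gamma=1-r$ for $A=0$. The second line follows by integrating by parts, using $A\gamma-\gamma'=k_{il}/\Lambda_{il}$.

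The last bracket is Eq.~\eqref{drift} with $(w\cdot Dw,w\cdot\nu,\Sigma)$ replaced by $(w^2,wA,A^2)$. By Eq.~\eqref{square} it is at most $w^2(1+\rme^{-S-rA})$. Now $\E{\rme^{-S_\tau}|x_\tau=i}=1$, and $\int_0^1\gamma\,(1+\rme^{-rA})\rmd r=1$ because $\gamma(r)\rme^{-rA}=1-\gamma(1-r)$. Using Eq.~\eqref{parity} as before, we obtain
\begin{align}
\E{J_t^2\psi(S_t)}\le2t\sum_{i<l}\Lambda_{il}w_{il}^2\le2t\sum_{i<l}\bar k_{il}w_{il}^2.
\end{align}
Equations~\eqref{R3} and \eqref{EPR} follow without change.

For Eq.~\eqref{R2}, note that Eq.~\eqref{Doob} holds with $\sum_{i<l}\bar k_{il}(u_l-u_i)^2$ as the integrand. With $\tilde z=z-c$ we have $\Gamma_\tau=\sum_{i<l}(k_{li}\tilde z_l-k_{il}\tilde z_i)(u_l-u_i)$. The Cauchy-Schwarz inequality then yields Eq.~\eqref{Cineq}, and hence Eq.~\eqref{R2}, with
\begin{align}
K=\sum_{i<l}\frac{(k_{li}\tilde z_l-k_{il}\tilde z_i)^2}{\bar k_{il}}=D^z+\sum_{i<l}\frac{(k_{il}-k_{li})^2}{\bar k_{il}}\left(\frac{\tilde z_i+\tilde z_l}2\right)^2\le D^z+\frac{\Delta^2\dot S}4.
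\end{align}
The cross term vanishes by stationarity. The last step takes $c$ at the midpoint of the range and uses $\bar k_{il}\ge\Lambda_{il}$.

\section{Outlook}
We strengthened the finite-time correlation inequality of Ref.~\cite{DG} to a form that can be saturated at all times. We also determined the largest speed-up of self-averaging that a given dissipation permits in the two extreme regimes. It is $\xi\coth\xi$ for short times and $1+\xi^2$ for long times. Short trajectories can therefore reveal hidden dissipation that the long-time bound misses, provided that $D^z$ is resolved on the time scale of the transition paths.

Two questions remain open. We have not determined the exact minimum of $\var(\overline z_t)$ at intermediate times for given $v$, $D^z$, $\dot S$ and $\Delta$. For transients, Eq.~\eqref{transient} is shown to be optimal only to leading order at large dissipation. It would also be interesting to know whether Eq.~\eqref{R4} has an analogue for underdamped motion.

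\end{document}
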